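\documentclass[aps,prl,twocolumn,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Measuring the complete current-phase relationship of a superfluid weak link with a dark side contact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The current-phase relationship of a hysteretic weak link contains a branch of unstable states, which a stirred superfluid ring skips in a phase slip. Here, we show theoretically how to measure the whole relationship, this branch included. The center of the link is coupled to a reservoir condensate through one static Josephson contact. We prove that the states on the relationship become strict local energy minima once the critical current of the contact reaches $4\Phi I$, where $I$ is the current and $\Phi$ is the phase accumulated around the ring in the frame of the link. This criterion is optimal to within a factor of four. At one rotation rate the contact goes dark, leaving an exact state of the unmodified link. That rate is located by the crossing of two measured curves, so neither feedback nor a model of the barrier is needed. The results hold in one-dimensional mean-field theory for any ring size and for symmetric single-humped barriers of any height and width, from the hydrodynamic to the tunneling regime. With several contacts, any current-carrying stationary state of any barrier can be stabilized.
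\end{abstract}

\maketitle

The behavior of a superfluid or superconducting circuit is set by the current-phase relationships of its weak links~\cite{Likharev,Golubov}. Eckel \textit{et al.} measured such a relationship in an atomic Bose-Einstein condensate (BEC) by rotating a barrier around a ring and interfering the ring with a reference condensate~\cite{Eckel}. Later work confirmed that the resulting spiral fringes give the \textit{in-situ} phase~\cite{Mathew}, and nearly sinusoidal relationships have since been measured for tunnel junctions in Fermi gases~\cite{Kwon,Luick}. For a hysteretic link, however, part of the curve is out of reach. The ring jumps from one winding number to the next, and the branch that joins them was neither measured nor modeled in Ref.~\cite{Eckel}. Biasing the phase at the terminals of the link, as is done in superconductors~\cite{DellaRocca}, removes the jump only if the relationship is single valued. Here, we give a method that reaches the entire curve, and we prove that it works.

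The missing states contain a soliton bound to the barrier, and they are the saddle points associated with phase slips~\cite{Langer,Finazzi}. They have been calculated for point-like, square, and smooth barriers~\cite{Baratoff,Hakim,Piazza,Mateo,Zhang}. For general obstacles on a line, their existence has been proved by variational arguments that use the depth of the density dip as a coordinate~\cite{Maris,Arcoya}. Solitons can be stabilized by a stronger barrier~\cite{Ma} or prepared as optical dark states~\cite{Braver}, but this changes the system under study. In classical mechanics, unstable states are followed without changing them by control-based continuation, in which a feedback signal is tuned to zero~\cite{Sieber,Barton}. We borrow both this null principle and the choice of coordinate. What we add is a passive element that takes the place of the feedback loop, an explicit strength at which it stabilizes every mode of the fluid, and a proof that the resulting scan misses no part of the curve.

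We set $\hbar=m=1$ and consider a ring of radius $R$ and length $L=2\pi R$. The barrier rotates at the rate $\Omega$, and the coordinate $x$ is measured from its center, against the rotation. In the frame of the barrier, the mean-field dynamics conserves
\begin{align}
G=\oint\Big[&\tfrac12\big|(\partial_x+i\Phi/L)\psi\big|^2+(V-\mu)n+\eps(n)\Big]dx\nonumber\\
&+\lambda\,|\psi(0)-s|^2 .\label{eq:G}
\end{align}
Here $n=|\psi|^2$, $\Phi=2\pi\Omega/\Omega_0$, and $\Omega_0=1/R^2$. The chemical potential $\mu$ includes the centrifugal shift and is held fixed. The last term, with $\lambda,s>0$, is the side contact. We call the ring without it \textit{bare}.

We make three assumptions. First, the barrier $V(x)$ is smooth, even, and not constant, with $V'\le0$ on $(0,L/2)$ and $V(L/2)=0$. Second, the interaction energy $\eps(n)$ is smooth for $n>0$ with $\eps(0)=0$, its derivative $\eps_n$ increases from $0$ to $\infty$, and $n^3\eps_{nn}$ is positive and nondecreasing. This includes the Gross-Pitaevskii form $\eps=gn^2/2$ and every power law $\eps\propto n^{1+\nu}$ with $\nu>0$. Third, the ring stays filled when it is cut at the link: $\mu$ exceeds the lowest eigenvalue $E_1$ of $-\frac12\partial_x^2+V$ with $\psi(0)=0$. We make no local density or tunneling approximation.

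Write a stationary state as $\psi=fe^{i\phi}$ with $f>0$. Its current through the link, $I=n(\phi'+\Phi/L)$, is uniform. Changing the winding number is equivalent to shifting $\Omega$ by a multiple of $\Omega_0$, and reflection reverses $I$. We may therefore take zero winding number and $I\ge0$, so that $\Phi=I\oint dx/n$. The spiral fringes measure the phase gradient in the bulk, $\alpha=-L\phi'(L/2)$. Together with the bulk density $n_b=n(L/2)$, this gives the current and the phase drop $\gamma$ across the link,
\begin{equation}
I=\frac{n_b}{L}(\Phi-\alpha),\qquad \gamma\equiv I\oint\Big(\frac1n-\frac1{n_b}\Big)dx=\alpha .\label{eq:read}
\end{equation}
Up to a sign convention, this is the readout of Ref.~\cite{Eckel}.

The contact consists of a thin repulsive potential, $\lambda|\psi(0)|^2$, and a Josephson coupling to a large reservoir, $-2\lambda as\cos\phi(0)$, where $a=f(0)$. Its critical current is $I_s=2\lambda as$. A tunnel contact and a thin barrier can supply the two terms separately. A focused, blue-detuned Raman pair supplies both at once if it couples the ring to a condensate $\Psi_r$ in another internal state. With Rabi frequencies $\Omega_{1,2}$ and detuning $\Delta$, eliminating the excited state leaves the energy density $|\Omega_1\psi+\Omega_2\Psi_r|^2/4\Delta$. The total intensity then sets $\lambda$, and the ratio of the two beams sets $s$.

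In a stationary state no net current can enter the ring, so $\psi(0)$ is real. For $\psi(0)=a>0$ and even $f$, stationarity means
\begin{gather}
f''=2(V+\eps_n-\mu)f+I^2/f^3,\nonumber\\
f'(0^+)=\lambda(a-s),\qquad f'(L/2)=0 .\label{eq:ode}
\end{gather}
We call a solution a \textit{single-dip state} if $f'\ge0$ on $(0,L/2)$. When $a=s$, the contact drops out of Eq.~\eqref{eq:ode}, and the state is an exact state of the bare ring for every $\lambda$. We then say that the contact is \textit{dark}, since in the Raman scheme this is the condition for coherent population trapping~\cite{Arimondo}.

A dark contact still acts on fluctuations, and this leads to our first result. \textit{Every single-dip state, dark or not, is a strict local minimum of $G$ if}
\begin{equation}
I_s\ \ge\ 4\,\Phi I .\label{eq:crit}
\end{equation}
Because $G$ is conserved, the state is then also stable under the full nonlinear dynamics. Equation~\eqref{eq:crit} does not involve the shape of the barrier or the interaction strength. Since $\gamma\ge0$, it holds whenever $I_s\ge8\pi(\Omega/\Omega_0)^2I_0$, where $I_0=n_bR\Omega_0$. For the value $I_0\approx5\times10^5$~atoms/s of Ref.~\cite{Eckel} and $\Omega=\Omega_0/2$, this is about $3\times10^6$~atoms/s. The factor 4 cannot be replaced by any number below 1. (All proofs are given in the Supplemental Material below.)

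Two facts underlie Eq.~\eqref{eq:crit}. Displacing the dip costs energy, because the barrier binds it. Changing its depth may release energy, but we bound the amount released in terms of the change of density at $x=0$ alone. The bound holds because the Mach number decreases monotonically away from the link.

Our second result turns this into a measurement. Let $a_0$ be the value of $f(0)$ in the ground state of the bare ring at rest. Define $n_0$ by $\eps_n(n_0)=\mu$, and let $\Phi_m=\pi+L\sqrt{2\mu}$. Choose $0<s<a_0$ and
\begin{equation}
\lambda s>4\,\Phi_m\sqrt{\mu n_0}.\label{eq:unif}
\end{equation}
This conservative condition serves only to guarantee Eq.~\eqref{eq:crit} for all single-dip states at once. Then the following statements hold.

(i) \textit{As $\Phi$ increases from zero, the ground state continues into a smooth family of strict local minima. Along it, $a$ decreases strictly until the contact goes dark, at a value $\Phi_s$ that does not depend on $\lambda$.}

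(ii) \textit{For two values of $\lambda$ and the same $s$, the curves $I(\Phi)$ do not meet for $0<\Phi<\Phi_s$. They cross at $\Phi_s$ with different slopes.}

(iii) \textit{Every single-dip state of the bare ring with $I>0$ is the dark state for exactly one $s$. As $s$ decreases from $a_0$ to $0$, these states vary smoothly, and $(\gamma,I)$ runs from $(0,0)$ to $(\pi,0)$.}

The procedure is thus to fix $s$, ramp up the rotation slowly, and record $I(\Omega)$ through Eq.~\eqref{eq:read} at two contact strengths. The first crossing gives one point $(\gamma,I)$ of the bare link. The values of $\lambda$ and $s$ do not enter the result, so they need no precise calibration. Scanning $s$ gives the curve up to $(\pi,0)$. The symmetry $(\gamma,I)\to(2\pi-\gamma,-I)$ then continues it to the next winding number without a gap. The curve may fold back any number of times as a function of $\gamma$, as it can for wide barriers~\cite{Piazza}, because it is always single valued in $s$.

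The method reaches states that are not energy minima of the bare ring. Wherever $d\Phi_s/ds>0$, the dark state is a saddle point of the bare energy. Such a stretch exists whenever the curve passes $\Omega=\Omega_0/2$, so that the branches of neighboring winding numbers overlap. Furthermore, $dG=I\,d\Phi$ along the curve. Integrating the data therefore gives the energy of the phase-slip saddle above the metastable state at the same $\Omega$, without any measurement of a decay rate.

The stabilization extends in two directions. First, consider a straight periodic channel of any width, with a uniform cross section, Neumann conditions on the walls, and a barrier and contact that span it. A transverse mode of wave number $k$ adds $\frac12k^2\oint|\delta\psi|^2dx$ to the one-dimensional second variation of $G$. Equation~\eqref{eq:crit} therefore also excludes the snake instability, by which a wide soliton would decay into vortices.

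Second, symmetry and a single dip are needed only in order to work with one contact. Take any barrier and any stationary state with $I>0$, including states with several solitons. Place $K>2\Phi/\pi$ dark contacts, each with its own reservoir of freely adjusting phase, at equal steps of $I\int dx/n$. \textit{The state is a strict local minimum, up to a global phase, if each contact has critical current at least $4I\tan(\Phi/K)$.} For large $K$, the total again tends to $4\Phi I$. In this case $K$ null conditions must be met, and we do not prove an analog of the one-parameter scan (i)--(iii).

Our analysis is theoretical and has limits. It uses zero-temperature mean-field theory and a rigid reservoir, and it assumes ramps slow enough for the gas to remain in its local minimum. The contact is point-like. A contact of width $\sigma$ changes the last term of Eq.~\eqref{eq:G} by $O(\sigma^{1/2})$ in the energy norm. Since the minima are nondegenerate and the crossing is transversal, each measured point converges to the ideal one as $\sigma\to0$, but we expect that $\sigma$ must be below the healing length in the link. Finally, the ring of Ref.~\cite{Eckel} was many healing lengths wide and transversely inhomogeneous. Its saddle points may contain vortices, and we do not treat those states.

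In conclusion, one passive side contact extends the interferometric measurement of a current-phase relationship from its stable part to the complete curve. The measured states are exactly those of the bare link, and the required coupling is given by a criterion that is independent of the barrier. This should allow the crossover from a multivalued to a sinusoidal relationship to be followed in full, along with the energy landscape that underlies hysteresis in superfluid circuits.

\section*{Supplemental Material}

\textit{1. Second variation.}---Let $f\to f(1+y)$ and $\phi\to\phi+\chi$, with $y$ and $\chi$ periodic. Integration by parts gives
\[
\oint[(fy)']^2dx=\oint(ny'^2-ff''y^2)\,dx-2af'(0^+)y(0)^2 .
\]
With Eq.~\eqref{eq:ode}, the quadratic part of $G$ becomes
\begin{align}
G_2=\oint\Big[&\tfrac n2(y'^2+\chi'^2)+2Iy\chi'+2n^2\eps_{nn}y^2\Big]dx\nonumber\\
&+\tfrac12I_s\big[y(0)^2+\chi(0)^2\big].\label{eq:G2x}
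\end{align}
For $I=0$ this is positive definite. For $I>0$ we use the coordinate $\tau=I\int_0^xdx/n$, which runs from $-T$ to $T=\Phi/2$, and denote $d/d\tau$ by a dot. Define
\[
M=n^3\eps_{nn}/I^2,\qquad q=4(M-1).
\]
The function $M$ is the inverse square of the Mach number. In a single-dip state it is positive and nondecreasing on $[0,T]$. Let $\bar y$ be the mean of $y$ over $\tau$. Since $\oint\dot\chi\,d\tau=0$, completing the square gives
\begin{align}
G_2={}&\frac I2\oint\big[\dot y^2+4My^2-4(y-\bar y)^2\big]d\tau+\frac{I_s}2y(0)^2\nonumber\\
&+\frac I2\oint\big[\dot\chi+2(y-\bar y)\big]^2d\tau+\frac{I_s}2\chi(0)^2 .\label{eq:G2}
\end{align}
The second line is nonnegative, and for $y=0$ it vanishes only if $\chi=0$. In the first line the odd and even parts of $y$ decouple. We show that each contributes a positive amount.

\textit{2. Odd perturbations.}---Differentiating Eq.~\eqref{eq:ode} shows that $h=f'/f\ge0$ satisfies
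\begin{equation}
(nh')'=4(n^2\eps_{nn}-I^2/n)\,h+2nV' \label{eq:h}
\end{equation}
on $(0,L/2)$. Equivalently, $-\ddot h+qh=r$, where $r=-2n^2V'/I^2$ is nonnegative and not identically zero. Let $y_D>0$ be the lowest Dirichlet eigenfunction of $-\partial_\tau^2+q$ on $(0,T)$, with eigenvalue $\nu_D$. Because $h(T)=0$,
\[
\nu_D\int_0^Thy_D\,d\tau=\int_0^Try_D\,d\tau+h(0)\dot y_D(0)>0 .
\]
Hence $\nu_D>0$, that is,
\begin{equation}
\int_0^T(\dot y^2+qy^2)\,d\tau>0\quad\text{if } y(0)=y(T)=0,\ y\not\equiv0 .\label{eq:DD}
\end{equation}
An odd $y$ vanishes at $0$ and $T$ and has $\bar y=0$, so its contribution to Eq.~\eqref{eq:G2} is positive.

The strong maximum principle and the Hopf lemma apply to Eq.~\eqref{eq:h}, also for $I=0$. They give $f'>0$ on $(0,L/2)$, $f''(L/2)<0$, and $f''(0)>0$ if $a=s$. Consequently, an even solution close to a single-dip state is itself a single-dip state, provided that $a\ge s$.

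\textit{3. Even perturbations.}---From here through part 4, integrals without limits run over $0<\tau<T$. An even $y$ contributes $IQ[y]+\frac12I_sy(0)^2$, where
\[
Q[y]=\int\big[\dot y^2+4My^2-4(y-\bar y)^2\big].
\]
Equation~\eqref{eq:crit} reads $I_s/2\ge4TI$. It is therefore enough to prove that
\begin{equation}
Q[y]+4T\,y(0)^2>0\quad\text{for all } y\not\equiv0 .\label{eq:key}
\end{equation}
We use only Eq.~\eqref{eq:DD}, $M>0$, and $\dot M\ge0$.

For $T\le\pi/2$, Eq.~\eqref{eq:key} follows from the Poincar\'e inequality $\int\dot y^2\ge(\pi/T)^2\int(y-\bar y)^2$. For $T>\pi/2$, replace $M$ by $\theta M$. The lowest Dirichlet eigenvalue is negative at $\theta=0$ and positive at $\theta=1$, so it vanishes at some $\theta\in(0,1)$. The replacement strictly lowers $Q$. It thus suffices to prove Eq.~\eqref{eq:key} with $\ge$ in the case $\nu_D=0$.

Let $y_0$ solve $\ddot y_0=qy_0$ with $y_0(0)=0$ and $\dot y_0(0)=1$. It is positive on $(0,T)$ and vanishes at $T$. Set $p=-\dot y_0(T)>0$ and $S=\int y_0$. Integrating the equation gives $4S=1+p+4\int My_0$, so $4S>p$. We will use the comparison rule
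\begin{equation}
w(0)=0,\quad \ddot w-qw\ge0\quad\Longrightarrow\quad w\ge\dot w(0)\,y_0 .\label{eq:comp}
\end{equation}
It holds because $y_0\dot w-\dot y_0w$ starts at zero and is nondecreasing, so that $w/y_0$ is nondecreasing.

By scaling, we may take $A=y(0)$ to be $0$ or $1$. For a real number $c$, define $z$ and $F$ by
\begin{gather*}
\ddot z=qz+4c,\qquad z(0)=A,\quad\dot z(0)=0,\\
F(c)=\int\big[\dot z^2+4Mz^2-4(z-c)^2\big].
\end{gather*}
The Wronskian of $z$ with $y_0$ gives
\begin{equation}
p\,z(T)=4cS-A .\label{eq:wr}
\end{equation}
We can therefore choose $c$ so that $z(T)=y(T)$. Replacing $\bar y$ by $c$ can only lower $Q[y]$, and $z$ solves the Euler-Lagrange equation of the resulting functional. With $w=y-z$, which vanishes at both ends,
\[
Q[y]\ge F(c)+\int(\dot w^2+qw^2)\ge F(c).
\]
It remains to show that $F(c)\ge-4TA^2$ for all $c$.

The quantity $H=\dot z^2+4(z-c)^2-4Mz^2$ obeys $\dot H=-4\dot Mz^2\le0$. Hence
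\begin{equation}
F(c)=\int(2\dot z^2-H)\ge-TH(0)\ge-4T(A-c)^2 .\label{eq:Fb}
\end{equation}
We now locate the minimum of $F$. Let $P=\partial z/\partial c$, which is the solution $z$ for $A=0$ and $c=1$. By Eq.~\eqref{eq:wr}, $P(T)=4S/p>1$. Differentiating $F$ and using $\dot z(T)=4\int Mz-4\int(z-c)$, we find
\begin{align}
\frac12\frac{dF}{dc}&=\dot z(T)P(T)+4\int(z-c)\nonumber\\
&=\dot z(T)\,[P(T)-1]+4\int Mz .\label{eq:dF}
\end{align}
Suppose $c\ge A$. The function $w=z-A$ has $\ddot w-qw=4MA+4(c-A)\ge0$, so $z\ge A$ by Eq.~\eqref{eq:comp}. Next, $w=\dot z$ has $w(0)=0$, $\dot w(0)\ge0$, and $\ddot w-qw=4\dot Mz\ge0$, so $\dot z\ge0$. As a special case,
\begin{equation}
P\ge0,\qquad\dot P\ge4y_0 .\label{eq:P}
\end{equation}
Equation~\eqref{eq:dF} now gives $dF/dc\ge0$ for $c\ge A$.

For $A=0$ we have $F=c^2F(1)$, and so $F\ge0$. For $A=1$, $F$ is a quadratic polynomial with the same leading coefficient, so it is convex. At $c=0$ the Wronskian of $z$ and $P$ gives $4\int z=z(T)\dot P(T)-\dot z(T)P(T)$, and Eq.~\eqref{eq:wr} gives $z(T)=-1/p$. The first line of Eq.~\eqref{eq:dF} then yields $dF/dc=-2\dot P(T)/p\le0$ at $c=0$. The minimum of $F$ is therefore attained in $[0,1]$, where Eq.~\eqref{eq:Fb} gives $F\ge-4T$. This proves Eq.~\eqref{eq:key}.

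Thus $G_2$ is positive definite under Eq.~\eqref{eq:crit}. It differs by a compact form from a form equivalent to the squared $H^1$ norm, so it is coercive. The state is a strict, nondegenerate local minimum of $G$.

\textit{4. Near optimality.}---Take $\eps=n^2/2$, $V=0$, $I=u\in(0,1)$, and $\mu=1+u^2/2$. For large $L$ the bare ring has a periodic single-dip wave. As $L\to\infty$ it tends to the gray soliton, with $a\to u$, $n_b\to1$, $af''(0)\to(1-u^2)^2$, and $T\to\infty$. By Eq.~\eqref{eq:h}, $y_0=h/\dot h(0)$ is an exact Dirichlet zero mode, and
\[
S=\frac{I^2(a^{-2}-n_b^{-1})}{2af''(0)}\to\frac1{2(1-u^2)} .
\]
Let $\eta(\tau)$ be a fixed cutoff function with $\eta(0)=1$, and let $y=\eta+\beta y_0$. Then
\[
Q[y]=\int(\dot\eta^2+q\eta^2)-2\beta+\frac4T\Big(\beta S+\int\eta\Big)^2 .
\]
For $\beta=T/4S^2$ this equals $-T/4S^2+O(1)$. We can choose $\chi$ to cancel the second line of Eq.~\eqref{eq:G2}. A dark contact therefore makes this state a minimum only if $I_s\ge[1-u^2-o(1)]\Phi I$, and $u$ can be arbitrarily small.

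At fixed $a$ and $f'(0)=0$, the derivative of $f'(L/2)$ with respect to $I$ is proportional to $\dot P(T)=(4/p)\int\dot MPy_0>0$. The wave and its negative direction thus persist when a sufficiently weak barrier is added.

\textit{5. Bounds on single-dip states.}---Since $f''(L/2)\le0$, Eq.~\eqref{eq:ode} gives $\eps_n(n_b)+I^2/2n_b^2\le\mu$. Hence $n\le n_0$ everywhere. The function
\[
B=\tfrac12f'^2+I^2/2n+(\mu-V)n-\eps(n)
\]
obeys $B'=-V'n\ge-V'a^2$. Integrating over $(0,L/2)$,
\[
\frac{I^2}{2a^2}+\mu a^2-\eps(a^2)\le B(L/2)\le2\mu n_0 .
\]
Convexity gives $\eps(a^2)\le\mu a^2$, so
\begin{equation}
I\le2a\sqrt{\mu n_0}.\label{eq:Ib}
\end{equation}
On $0<x<L$, the function $\Psi=fe^{i\tau}$ solves
\begin{equation}
\Psi''=2(V+\eps_n-\mu)\Psi .\label{eq:lin}
\end{equation}
By Sturm comparison, the zeros of $f\sin\tau$ are at least $\pi/\sqrt{2\mu}$ apart, so $\Phi<\Phi_m$. Together with Eq.~\eqref{eq:Ib}, this shows that Eq.~\eqref{eq:unif} implies Eq.~\eqref{eq:crit}. Because $s\le f\le\sqrt{n_0}$, the single-dip states at fixed $\lambda$ and $s$ also form a compact set.

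\textit{6. Proof of (i).}---At $\Phi=0$ we have $I=0$, and $G[\sqrt n]$ is strictly convex in $n$. There is thus exactly one positive stationary state, the ground state. The same holds for the bare ring, whose ground state is nonzero because $\mu>E_1$. The minimum of the bare energy at given $n(0)$ is convex in $n(0)$ and is smallest only at $a_0^2$. Hence $a$ lies between $s$ and $a_0$. Equality $a=s$ makes the state a bare one, and so requires $s=a_0$.

For $s<a_0$ we therefore have $a>s$. The state is then the unique ground state of a bare ring with the barrier $V+\lambda(1-s/a)\delta(x)$. Symmetric rearrangement does not raise the energy of that problem, so the state has a single dip.

Near any single-dip state, coercivity and the implicit function theorem give a unique family of stationary states, smooth in $\Phi$, $\lambda$, and $s$. The functional $G$ is invariant under $\psi(x)\to\psi^*(-x)$, so uniqueness makes $f$ even. By part 2, the family consists of single-dip states as long as $\Phi\ge0$ and $a\ge s$.

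We claim that $\partial_\Phi a\ne0$ at every single-dip state with $\Phi>0$. Linearizing Eq.~\eqref{eq:ode} shows that $y=(\partial_\Phi f)/f$ obeys $\ddot y=qy+4c$ and $\dot y(T)=0$, with $c=(\partial_\Phi I)/2I$. If $y(0)=0$, the boundary condition gives $\dot y(0)=0$, so $y=cP$. The derivation of Eq.~\eqref{eq:P} applies to the actual $M$, for which $y_0>0$ on $(0,T]$ by Eq.~\eqref{eq:DD}. Thus $\dot P(T)>0$, which forces $c=0$. Then neither $f$ nor $I$ changes to first order, contradicting $\Phi=I\oint dx/n$.

For $s<a_0$, follow the family upward from $\Phi=0$. By compactness it continues until $a=s$, which must happen at some $\Phi_s<\Phi_m$. Along the way, $\partial_\Phi a<0$.

Conversely, take any single-dip state with $\Phi>0$, for any $s>0$ and any $\lambda$ obeying Eq.~\eqref{eq:unif}. Move $\Phi$ in the direction in which $a$ increases. The condition $a\ge s$ cannot fail and $\Phi$ cannot reach $\Phi_m$, so the family arrives at $\Phi=0$ with $a>s$. This requires $s<a_0$, and the starting state lies on the family just constructed.

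A bare single-dip state with $f(0)=s$ solves Eq.~\eqref{eq:ode} for every $\lambda$. If $I>0$, it is therefore the endpoint of that family for every admissible $\lambda$. This proves (i) and the first sentence of (iii).

\textit{7. Proof of (ii) and the energy relations.}---Let $G_*(\Phi,\lambda,s)$ be the value of $G$ on the family. Stationarity gives
\[
\partial_\Phi G_*=I,\quad\partial_\lambda G_*=(a-s)^2,\quad\partial_sG_*=-2\lambda(a-s).
\]
Equating mixed derivatives,
\begin{equation}
\partial_\lambda I=2(a-s)\,\partial_\Phi a .
\end{equation}
This is negative for $0<\Phi<\Phi_s$. At $\Phi_s$ it vanishes, and $\partial_\Phi\partial_\lambda I=2(\partial_\Phi a)^2>0$. Integrating over $\lambda$ proves (ii).

Since $\partial_\Phi a\ne0$, both $\Phi_s$ and the dark state are smooth in $s$. On the dark states $\partial_sG_*=0$, so $dG=I\,d\Phi$ along them. Differentiating $\partial_sG_*=0$ along them gives
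\[
\partial_s^2G_*=2\lambda\,(\partial_\Phi a)\,d\Phi_s/ds .
\]
If $d\Phi_s/ds>0$, changing $s$ at fixed $\Phi$ lowers $G$ at second order. The bare energy is at most $G$ and equals $G$ in the dark state. That state is thus a saddle point of the bare energy. We show next that $\Phi_s\to\pi$ as $s\to0$. Hence, if $\Phi_s>\pi$ for some $s$, there is an interval on which $d\Phi_s/ds>0$.

\textit{8. The ends of the curve.}---As $s\to a_0$, any limit of dark states is a bare single-dip state with $f(0)=a_0$. By part 6 it has $I=0$, so $(\gamma,I)\to(0,0)$.

As $s\to0$, Eq.~\eqref{eq:Ib} gives $I\to0$. By Eq.~\eqref{eq:lin}, every sequence $s\to0$ has a subsequence along which $n_b$ converges and $\Psi/\sqrt{n_b}$ converges in $C^1[0,L/2]$. The limit $\Psi_\infty$ has nondecreasing modulus, equal to 1 with zero slope at $L/2$.

Suppose that $n_b\to0$. Then $\Psi_\infty$ solves Eq.~\eqref{eq:lin} with $\eps=0$. So does $C=\mathrm{Re}[\Psi_\infty\Psi_\infty^*(L/2)]$, which has $C(L/2)=1$ and $C'(L/2)=0$. Since $\mu>E_1$, $C$ has a simple zero in $(0,L/2)$. If $\Psi_\infty$ carries no current, then $|\Psi_\infty|=|C|$, which is not monotonic. If it carries a current, the zero implies $T>\pi/2$, whereas part 2 with $M=0$ gives $T<\pi/2$. Both cases are impossible, so $n_b$ stays away from zero.

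It follows that $\Psi_\infty(0)=0$. Because $\Psi'(0)=iI/s$, the limit $\Psi_\infty$ is purely imaginary, with $\mathrm{Im}\,\Psi_\infty'(0)>0$. Its modulus is nondecreasing, so it has no other zero. For small $s$ we thus have $f\sin\tau>0$ on $(0,L/2]$, and $T\to\pi/2$. Hence $\Phi_s\to\pi$ and $\gamma=\Phi_s-LI/n_b\to\pi$. This completes the proof of (iii).

\textit{9. Several contacts.}---The bulk terms of Eq.~\eqref{eq:G2} were derived without using symmetry or monotonicity. A dark contact at $\tau_j$ with critical current $I_j$ adds $\frac12I_j[y_j^2+(\chi_j-\vartheta_j)^2]$. Here $y_j=y(\tau_j)$, $\chi_j=\chi(\tau_j)$, and $\vartheta_j$ is the change in the phase of its reservoir. Neighboring contacts are a distance $d=\Phi/K<\pi/2$ apart in $\tau$. Minimizing at fixed end values gives
\begin{align*}
\int_{\tau_j}^{\tau_{j+1}}\!(\dot y^2-4y^2)\,d\tau&\ge\frac{2(y_j^2+y_{j+1}^2)\cos2d-4y_jy_{j+1}}{\sin2d}\\
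&\ge-2(y_j^2+y_{j+1}^2)\tan d .
\end{align*}
We sum over $j$ and use $\oint(y-\bar y)^2d\tau\le\oint y^2d\tau$. If every $I_j\ge4I\tan d$, then
\begin{align*}
G_2\ge{}&\frac I2\oint\Big\{4My^2+\big[\dot\chi+2(y-\bar y)\big]^2\Big\}d\tau\\
&+\frac12\sum_jI_j(\chi_j-\vartheta_j)^2 .
\end{align*}
The right side vanishes only for a common shift of all phases, which proves the claim.

\end{document}
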